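\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\REV}{\operatorname{REV}}
\newcommand{\SREV}{\operatorname{SREV}}
\newcommand{\CREV}{\operatorname{CREV}}
\newcommand{\LA}{\operatorname{LA}}
\newcommand{\SPA}{\operatorname{SPA}}
\newcommand{\COPIES}{\operatorname{COPIES}}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Fcal}{\mathcal F}

\title{An Exact Chain Rule for Multi-Item Revenue and\\
Tight Single-Dimensional Bounds for Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well single-item revenues bound the revenue from selling $m$
items to additive bidders. Write $\REV$ for the optimal revenue from one
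bidder, and $\CREV$ for the sum of the items' expected monopoly revenues,
each conditional on the values of the preceding items.

For arbitrarily correlated items, we prove
\[
 \REV\le c_m\CREV,\qquad c_1=1,\qquad c_{m+1}=\frac{c_m}{1-e^{-c_m}}.
\]
The constant $c_m=\ln m+\ln\ln m+o(1)$ is the exact worst-case ratio for
every $m$. Without conditioning, the ratio is infinite already for two
items. The bound extends to dominant-strategy auctions with any number of
correlated bidders, with an additive constant change in the ratio.

For independent items, we prove that every truthful mechanism earns at most
$(1+o(1))\ln m$ times its own nonnegative ironed virtual welfare. Hence the
single-dimensional ``copies'' benchmark of Chawla, Hartline, and Kleinberg
bounds optimal Bayesian revenue within this factor under every
downward-closed constraint. The factor is asymptotically tight even for
unit-demand bidders, in contrast with the constant that Chawla, Malec, and
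Sivan obtained for matroids.
\end{abstract}

\section{Introduction}

Myerson's theory describes optimal auctions when each bidder has one private
value~\cite{Myerson}. No comparable description is available for bidders
with several values. Much of what we know about their revenue comes from
comparisons with single-dimensional problems. Chawla, Hartline, and
Kleinberg~\cite{CHK} introduced the standard comparison: replace each bidder
by $m$ \emph{copies}, one for each item, and run the optimal auction for the
copies.

This benchmark is understood in two main cases. For unit-demand bidders with
independent values and matroid constraints, it bounds optimal revenue within
a constant~\cite{CHMS,CMS}. For one additive bidder with independent values,
it equals the revenue $\SREV$ from selling the items separately. Hart and
Nisan~\cite{HN17} and Li and Yao~\cite{LY} showed that the worst-case ratio
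$\REV/\SREV$ is then $\Theta(\log m)$.

Both cases rely on structure in the values and in the constraint. With
correlated values, $\REV$ can be infinite while $\SREV$ is
finite~\cite{BCKW,HN19}. Positive results for separate selling or bundling
have therefore required particular models of
dependence~\cite{Bateni,CO}. With a general constraint, the exchange
arguments used for matroids are unavailable. This raises the question of how
far the single-dimensional comparison extends, and with what loss.

In this work, we answer the question in both directions. Under arbitrary
correlation, it suffices to condition each item on its predecessors, and we
find the exact loss for every number of items. Under arbitrary
downward-closed constraints, we find the loss up to lower-order terms.

\subsection{Our Results}

Let $V=(V_1,\ldots,V_m)$ be the nonnegative values of one additive bidder,
with joint distribution $D$. Write $V_{<j}:=(V_1,\ldots,V_{j-1})$, and define
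\begin{equation}\label{eq:crev}
 r_j:=\E\Bigl[\,\sup_{t\ge0}t\Pr[V_j\ge t\mid V_{<j}]\Bigr],
 \qquad \CREV(D):=\sum_{j=1}^m r_j.
\end{equation}
This is the revenue from visiting the copies in order and pricing each one
using the bids already seen. It is a benchmark: one strategic bidder holding
all $m$ values would not bid truthfully in this procedure. For independent
items, $\CREV=\SREV$.

\paragraph{Correlated Items.}
Our main result makes no assumption on $D$.

\begin{theorem}[Exact ratio]\label{thm:main}
Let $c_1:=1$ and $c_{m+1}:=c_m/(1-e^{-c_m})$. For every distribution $D$ on
$m$ items,
\[
 \REV(D)\le c_m\CREV(D).
\]
For every $m$, equality holds for some bounded distribution with positive
revenue. Moreover, $c_m=\ln m+\ln\ln m+o(1)$.
\end{theorem}

The first values are $c_2=e/(e-1)\approx1.582$, $c_3\approx1.991$, and
$c_4\approx2.306$. We prove more: Theorem~\ref{thm:profile} gives the largest
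possible revenue for every positive vector $(r_1,\ldots,r_m)$.

One consequence concerns ordinary separate selling. If conditioning on
earlier items raises each tail probability by at most a factor $\kappa$, then
$\REV\le\kappa c_m\SREV$ (Corollary~\ref{cor:separate}). Later items may
reveal an earlier value almost exactly without violating this condition.

With several bidders, the analogue of $\CREV$ is the revenue $\LA$ of
\emph{sequential lookahead auctions}. Each item is offered to its highest
bidder at a price no smaller than the second-highest bid. The price may
depend on the other bidders' values and on this bidder's values for earlier
items. This is a dominant-strategy auction for the copies.

\begin{theorem}[Many correlated bidders]\label{thm:many}
Consider $m\ge2$ items and any number of additive bidders, with an arbitrary
joint distribution of all values. Every dominant-strategy truthful, ex-post
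individually rational auction earns at most
\[
 e^{1/\ln m}\bigl(1+\ln(1+m\ln m)\bigr)\LA
 =\bigl(\ln m+\ln\ln m+O(1)\bigr)\LA.
\]
\end{theorem}

For one bidder, $\LA=\CREV$. Thus Theorem~\ref{thm:main} shows that only the
$O(1)$ term can be improved.

\paragraph{General Constraints.}
For one item, Myerson's identity bounds a mechanism's revenue by its ironed
virtual welfare. We prove an approximate version for independent items. Let
$\phi_j$ be the positive part of item $j$'s ironed virtual value, and let
$C_m$ be the positive root of $C=2+\ln(1+mC)$. Then
$C_m=\ln m+\ln\ln m+2+o(1)$.

\begin{theorem}[Revenue and virtual welfare]\label{thm:virtual}
For one bidder with independent bounded values, every truthful, individually
rational mechanism $(x,p)$ satisfies
\[
 \E[p(V)]\le C_m\sum_{j=1}^m\E[\phi_jx_j(V)].
\]
\end{theorem}

The same allocation appears on both sides. The bound can therefore be summed
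over bidders without examining the feasibility constraint. Write $\COPIES$
for the optimal revenue from the copies under that constraint.

\begin{theorem}[Downward-closed constraints]\label{thm:constraints}
For any number of bidders with independent bounded values and any
downward-closed constraint on bidder--item pairs, every Bayesian truthful,
interim individually rational auction earns at most $C_m\COPIES$.

Conversely, for every $m\ge16$, there is an instance with unit-demand bidders
and i.i.d.\ regular values in which a randomized dominant-strategy auction
earns at least
\[
 \frac{\ln m-2\sqrt{\ln\ln m}}{1+1/m}\,\COPIES.
\]
Every deterministic dominant-strategy truthful, ex-post individually rational
auction earns at most $\COPIES$ in this instance.
\end{theorem}

The worst-case ratio is thus $(1+o(1))\ln m$. The constant bound on the
benefit of randomization in~\cite{CMS} does not extend from matroids to all
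downward-closed constraints.

\subsection{Our Techniques}

All four upper bounds follow from one incentive constraint per item.

\paragraph{Setting up.}
Fix a truthful menu and a type $v$. Set all values after the $j$th to zero,
and ask how much the resulting type would lose by taking the option chosen by
$v$. Call this loss the \emph{residual} $\pi_j(v)$. Then $\pi_0$ is the
payment, up to a nonnegative constant, and $\pi_m=0$. One can view $\pi_j$ as
the payment for the last $m-j$ items once the first $j$ values are known.

\paragraph{Controlling one step.}
The difference $\pi_{j-1}-\pi_j$ is at most the value received from item $j$.
That bound is too weak, because a value can have finite monopoly revenue and
infinite mean. We instead consider a type whose first $j-1$ values agree with
$v$, whose $j$th value is $\lambda v_j$ for some $\lambda>1$, and whose later
values are zero. This type may also take the option chosen by $v$. Its
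incentive constraint gives
\[
 \E[\pi_{j-1}]\le\frac{\lambda}{\lambda-1}
 \bigl(\E[\pi_j]+r_j\ln\lambda\bigr).
\]
The comparison type depends only on the first $j$ values. This is why the
bound uses neither independence nor conditioning on later items. Choosing
$\lambda=e^{c_{m-j}}$ gives the recursion in Theorem~\ref{thm:main}.

\paragraph{Matching the bound.}
Start with a fixed total value. Each item takes a random share of what
remains, drawn from a capped equal-revenue distribution. The last item takes
the rest. The grand bundle extracts the whole total, and suitable caps make
the recursion exact at every step.

\paragraph{Using independence.}
With independent items, the average allocation of item $j$ is nondecreasing
in its value. We use this to restrict the one-item comparison to values at
which the item is allocated. The monopoly revenue $r_j$ is then replaced by
the virtual welfare that the mechanism obtains from item $j$.

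\subsection{Related Work}

Hart and Nisan~\cite{HN17} proved the marginal-mechanism inequality, which
bounds revenue by the \emph{expected value} of some items plus the
conditional revenue from the others. Our one-step bound replaces that
expected value by a multiple of the revenue. Comparing utilities under
rescaled prices is a technique of Chawla, Teng, and Tzamos~\cite{CTT}, used
there for buy-many mechanisms. We rescale one coordinate of a truncated type.

The copies benchmark was developed in~\cite{CHK,CHMS,CMS}. Cai, Devanur, and
Weinberg~\cite{CDW} gave it a duality interpretation. Their favorite-item
argument, like that of~\cite{CMS}, fixes all the other values when it bounds
one item's contribution. Lookahead auctions are due to Ronen~\cite{Ronen},
and splitting a value at the highest competing bid follows Yao~\cite{Yao}
and~\cite{CDW}. The lottery in our last lower bound is the equal-revenue
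bundling example of~\cite{HN17}, placed in a public-project environment.

For independent items, the better of separate selling and bundling is a
constant approximation~\cite{BILW}. Bateni et al.~\cite{Bateni} treat a
common base value, and Cai and Oikonomou~\cite{CO} treat Markov random fields
with bounded weighted degree. We know of no earlier revenue bound that allows
arbitrary correlation and conditions only on preceding items. We also know of
no earlier bound by the copies benchmark for all downward-closed constraints.

\paragraph{Recent Work.}
Huang~\cite{Huang} bounds revenue for independent items by normalizing each
coordinate slice of the utility into a one-item mechanism. He combines the
slices by tensorization. We use the same normalization, but combine the
slices along prefixes. Giannakopoulos and Hahn~\cite{GH} prove
$\REV\le H_m\SREV$ for independent items, where $H_m$ is the harmonic number,
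and find the exact ratio for two i.i.d.\ items. Theorem~\ref{thm:main} does
not improve their bounds on product distributions. Jin and Lu~\cite{JL}
obtain a factor of $3$ for item pricing with one unit-demand bidder.

\section{Preliminaries}

A one-bidder mechanism assigns to each $v\in\mathbb R_+^m$ an allocation
$x(v)\in[0,1]^m$ and a payment $p(v)$, both measurable. The utility is
$u(v):=v\cdot x(v)-p(v)$. Truthfulness and individual rationality require
\[
 u(z)\ge z\cdot x(v)-p(v)\quad\text{and}\quad u(z)\ge0
 \qquad\text{for all }z,v\in\mathbb R_+^m.
\]
A mechanism given only on the support of $D$ extends to all types by offering
the closure of its menu, together with the outside option~\cite{HR}. The
function $u$ is convex and nondecreasing, and is $1$-Lipschitz in each
coordinate. Adding two incentive constraints shows that $x_j(v)$ is
nondecreasing in $v_j$. We write $\REV(D)$ for the supremum of $\E[p(V)]$
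over these mechanisms.

\paragraph{Several Bidders.}
Bidder $i$ has value $V_{ij}$ for item $j$. Bidders are risk-neutral, so
truthfulness and individual rationality hold in expectation over the
auction's coins. In a dominant-strategy auction, fixing the other reports
gives each bidder a one-bidder mechanism. In a Bayesian truthful auction with
independent bidders, averaging over the other reports does the same.

\paragraph{Virtual Values.}
For a bounded nonnegative variable $X$, put
$v_X(q):=\sup\{t\ge0:\Pr[X\ge t]\ge q\}$. We represent $X$ as $v_X(Q)$ with
$Q$ uniform on $(0,1)$. Let $\overline R$ be the least concave majorant of
the revenue curve $qv_X(q)$, and put $\phi:=\max\{\overline R'(Q),0\}$.
Boundedness gives $\overline R(0)=0$. If $q=\Pr[X\ge z]>0$, then
$zq\le\overline R(q)$, and $\{X\ge z\}=\{Q\le q\}$ almost surely. Hence
\begin{equation}\label{eq:tail-virtual}
 z\Pr[X\ge z]\le\E[\phi\,\one_{\{X\ge z\}}]\qquad(z\ge0).
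\end{equation}

A downward-closed constraint is a family $\Fcal$ of sets of bidder--item
pairs that is closed under taking subsets. It can encode both supply and
demand constraints. In the copies setting, pair $(i,j)$ is a separate bidder
with value $V_{ij}$. For independent bounded values, Myerson's
theorem~\cite{Myerson} (see also~\cite[Chapter~3]{Hartline}) gives
\begin{equation}\label{eq:copies}
 \COPIES=\E\Bigl[\max_{A\in\Fcal}\sum_{(i,j)\in A}\phi_{ij}\Bigr].
\end{equation}

\paragraph{Convex Slices.}
Call $g:\mathbb R_+\to\mathbb R_+$ a \emph{slice} if it is convex,
nondecreasing, and $1$-Lipschitz, with $g(0)=0$. Let $g'$ be its right
derivative, and put $\theta_s:=\inf\{z\ge0:g'(z)>s\}\in[0,\infty]$.
Integrating $g'$ gives the posted-price representation
\begin{equation}\label{eq:prices}
 g(z)=\int_0^1(z-\theta_s)^+\,ds.
\end{equation}

\section{The Exact Ratio for Correlated Items}

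We first prove the one-step bound and solve the resulting recursion. We then
construct distributions that attain it and extend the bound to many bidders.

\subsection{The Chain Rule}

Fix a truthful, individually rational mechanism. For $0\le j\le m$, write
$v^j:=(v_1,\ldots,v_j,0,\ldots,0)$ and define
\[
 \pi_j(v):=u(v^j)-\bigl(v^j\cdot x(v)-p(v)\bigr),
 \qquad R_j:=\E[\pi_j(V)].
\]
Truthfulness gives $\pi_j\ge0$. Also, $\pi_m=0$ and $\pi_0=p+u(0)\ge p$. For
$1\le j\le m$, define the slice
\[
 g_j(z):=u(v_{<j},z,0,\ldots,0)-u(v_{<j},0,0,\ldots,0).
\]
It depends on $v$ only through $v_{<j}$.

\begin{lemma}\label{lem:residual}
For every type $v$, item $j$, and $z\ge0$,
\begin{align}
 \pi_{j-1}(v)-\pi_j(v)&=v_jx_j(v)-g_j(v_j),\label{eq:difference}\\
 (z-v_j)x_j(v)&\le g_j(z)-g_j(v_j)+\pi_j(v).\label{eq:deviation}
\end{align}
\end{lemma}
\begin{proof}
The identity follows by subtracting the definitions. For the inequality, let
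type $(v_{<j},z,0,\ldots,0)$ take the option chosen by $v$. This gives
\[
 u(v_{<j},z,0,\ldots,0)\ge v^j\cdot x(v)-p(v)+(z-v_j)x_j(v)
 =u(v^j)-\pi_j(v)+(z-v_j)x_j(v).\qedhere
\]
\end{proof}

We will take $z=\lambda v_j$. The next lemma bounds the resulting one-item
term by monopoly revenue.

\begin{lemma}\label{lem:scalar}
Suppose $X\ge0$ satisfies $t\Pr[X\ge t]\le r$ for all $t$. For every slice
$g$ and $\lambda>1$, the variable $g(\lambda X)/\lambda-g(X)$ is nonnegative
and has mean at most $r\ln\lambda$.
\end{lemma}
\begin{proof}
For $0<\theta<\infty$,
\[
 (X-\theta/\lambda)^+-(X-\theta)^+
 =\int_{\theta/\lambda}^{\theta}\one_{\{X>t\}}\,dt.
\]
The right side is nonnegative, and its mean is at most
$\int_{\theta/\lambda}^{\theta}(r/t)\,dt=r\ln\lambda$. For
$\theta\in\{0,\infty\}$, the left side is zero. Take $\theta=\theta_s$ and
integrate over $s$ using~\eqref{eq:prices}.
\end{proof}

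\begin{lemma}[Chain rule]\label{lem:chain}
For every item $j$ and $\lambda>1$,
\[
 R_{j-1}\le\frac{\lambda}{\lambda-1}\bigl(R_j+r_j\ln\lambda\bigr).
\]
\end{lemma}
\begin{proof}
Use~\eqref{eq:deviation} with $z=\lambda v_j$ to bound $v_jx_j(v)$
in~\eqref{eq:difference}. We obtain
\begin{align*}
 \pi_{j-1}(v)
 &\le\pi_j(v)+\frac{g_j(\lambda v_j)-g_j(v_j)+\pi_j(v)}{\lambda-1}-g_j(v_j)\\
 &=\frac{\lambda}{\lambda-1}
 \Bigl(\pi_j(v)+\frac{g_j(\lambda v_j)}{\lambda}-g_j(v_j)\Bigr).
\end{align*}
Conditioning on $V_{<j}$ fixes $g_j$. Apply Lemma~\ref{lem:scalar} to the
conditional law of $V_j$, and then average over $V_{<j}$. Both $\pi_j$ and
the one-item term are nonnegative, so no integrability assumption is needed.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Assume $\CREV(D)<\infty$, and put $T_j:=\sum_{i\ge j}r_i$. We show by
downward induction that $R_{j-1}\le c_{m-j+1}T_j$. Since $R_m=0$, letting
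$\lambda\downarrow1$ in Lemma~\ref{lem:chain} gives $R_{m-1}\le r_m$. For
$j<m$, put $c:=c_{m-j}$ and $\lambda:=e^c$. The induction hypothesis gives
\[
 R_{j-1}\le\frac{cT_{j+1}+cr_j}{1-e^{-c}}=c_{m-j+1}T_j.
\]
Thus $\E[p(V)]\le R_0\le c_m\CREV(D)$. Take the supremum over mechanisms.
\end{proof}

Appendix~\ref{app:constants} derives the asymptotics of $c_m$. When
conditioning has a limited effect, the theorem gives a guarantee for separate
selling.

\begin{corollary}\label{cor:separate}
Suppose that, almost surely,
$\Pr[V_j\ge t\mid V_{<j}]\le\kappa\Pr[V_j\ge t]$ for all $j$ and $t$. Then
$\REV(D)\le\kappa c_m\SREV(D)$.
\end{corollary}
\begin{proof}
Each $r_j$ is at most $\kappa$ times item $j$'s monopoly revenue.
\end{proof}

For example, consider a Bayesian network on the item values, listed in
topological order. It suffices that each value's law given its parents has
density at most $\kappa$ with respect to its marginal. The number of children
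is unrestricted.

\subsection{A Tight Lower Bound}

The chain rule is exact for every positive vector of conditional revenues.
Given $r_1,\ldots,r_m>0$, put $\Phi_{m+1}:=0$. For $j=m,\ldots,1$, define
$\lambda_j\ge1$ and $\Phi_j$ by
\begin{equation}\label{eq:profile}
 \lambda_j-1-\ln\lambda_j=\frac{\Phi_{j+1}}{r_j},
 \qquad \Phi_j:=\lambda_jr_j.
\end{equation}
The left side of the first equation increases from zero to infinity on
$[1,\infty)$, so $\lambda_j$ is unique. We have $\lambda_m=1$. For $j<m$, we
have $\lambda_j>1$ and
\begin{equation}\label{eq:profile-step}
 \Phi_j=\frac{\lambda_j}{\lambda_j-1}
 \bigl(\Phi_{j+1}+r_j\ln\lambda_j\bigr).
\end{equation}

\begin{theorem}\label{thm:profile}
Among all distributions whose conditional revenues in~\eqref{eq:crev} are
$r_1,\ldots,r_m>0$, the maximum of $\REV$ is $\Phi_1$. It is attained by a
bounded distribution and a single price for the grand bundle.
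\end{theorem}
\begin{proof}
We have $R_{m-1}\le r_m=\Phi_m$. Lemma~\ref{lem:chain}
and~\eqref{eq:profile-step} then give $R_{j-1}\le\Phi_j$ for every $j$. Hence
$\REV\le\Phi_1$.

For the construction, let $Y_1,\ldots,Y_m$ be independent, with
$\Pr[Y_j\ge t]=1/t$ for $t\ge1$. Put $B_1:=\Phi_1$ and
\[
 V_j:=B_j\,\frac{\min\{Y_j,\lambda_j\}}{\lambda_j},
 \qquad B_{j+1}:=B_j-V_j.
\]
Since $\lambda_m=1$, the values sum to $\Phi_1$ surely. The bundle price
$\Phi_1$ therefore earns $\Phi_1$.

It remains to compute the conditional revenues. The remainder $B_j$ is
determined by $V_{<j}$, and $Y_j$ is independent of $V_{<j}$. The variable
$\min\{Y_j,\lambda_j\}$ has monopoly revenue $1$ and mean $1+\ln\lambda_j$.
Thus $V_j$ has conditional monopoly revenue $B_j/\lambda_j$, and
\[
 \E[B_{j+1}]=\E[B_j]\,\frac{\lambda_j-1-\ln\lambda_j}{\lambda_j}
 =\E[B_j]\,\frac{\Phi_{j+1}}{\Phi_j}.
\]
By induction, $\E[B_j]=\Phi_j$. The expected conditional revenue of item $j$
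is therefore $\Phi_j/\lambda_j=r_j$.
\end{proof}

\begin{proof}[Proof of tightness in Theorem~\ref{thm:main}]
Choose the $r_j$ backward. Take $r_m:=1$. For $j<m$, put $c:=c_{m-j}$ and
$r_j:=\Phi_{j+1}/(e^c-1-c)$, so that $\lambda_j=e^c$. If
$\Phi_{j+1}=cT_{j+1}$, then~\eqref{eq:profile-step} gives
$\Phi_j=c_{m-j+1}T_j$. Since $\Phi_m=T_m$, it follows that $\Phi_1=c_mT_1$.
Apply Theorem~\ref{thm:profile}.
\end{proof}

\subsection{Many Bidders}

Each item can now be allocated to at most one bidder. Put
$\beta_{ij}:=\max_{i'\ne i}V_{i'j}$, with an empty maximum equal to zero. A
sequential lookahead auction offers item $j$ to its highest bidder $i$,
breaking ties by index. The price is at least $\beta_{ij}$ and is a function
of $(V_{-i},V_{i,<j})$. Let $\LA$ be the supremum of expected revenue over
these price rules.

Let $\SPA$ be the expected sum of the items' second-highest values, and put
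\[
 r_{ij}:=\E\Bigl[\,\sup_{t>0}
 t\Pr[V_{ij}-\beta_{ij}\ge t\mid V_{-i},V_{i,<j}]\Bigr].
\]
The prices $\beta_{ij}$ earn $\SPA$. The prices $\beta_{ij}+t$, with $t>0$
chosen nearly optimally given $(V_{-i},V_{i,<j})$, earn at least
$\sum_{i,j}r_{ij}$ in the limit. Hence
\begin{equation}\label{eq:lookahead}
 \SPA\le\LA,\qquad \sum_{i,j}r_{ij}\le\LA.
\end{equation}
We apply the chain rule to the part of each value above the competing bids.

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Fix $\lambda>1$ and put $\alpha:=\lambda/(\lambda-1)$. Fix bidder $i$ and the
other bidders' values, and drop the index $i$. Put $y:=(v_j-\beta_j)^+$, and
define the slice $h(t):=g_j(\beta_j+t)-g_j(\beta_j)$. We claim that
\begin{equation}\label{eq:shifted}
 \pi_{j-1}(v)\le\min\{v_j,\beta_j\}x_j(v)
 +\alpha\Bigl(\pi_j(v)+\frac{h(\lambda y)}{\lambda}-h(y)\Bigr).
\end{equation}
If $y=0$, this follows from~\eqref{eq:difference}, since $g_j\ge0$ and
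$\pi_j\ge0$. If $y>0$, take $z=\beta_j+\lambda y$ in~\eqref{eq:deviation} to
obtain
\[
 (\lambda-1)yx_j(v)\le h(\lambda y)-h(y)+\pi_j(v).
\]
Substitute this in~\eqref{eq:difference}, using $v_j=\beta_j+y$ and
$g_j(v_j)\ge h(y)$. This proves~\eqref{eq:shifted}.

Conditioning on $(V_{-i},V_{i,<j})$ fixes $h$. By Lemma~\ref{lem:scalar},
$h(\lambda y)/\lambda-h(y)$ has mean at most $r_{ij}\ln\lambda$.
Iterating~\eqref{eq:shifted} from $\pi_m=0$ therefore gives
\[
 \E[p_i]\le\alpha^m\sum_{j=1}^m
 \Bigl(\E[\min\{V_{ij},\beta_{ij}\}x_{ij}]+r_{ij}\ln\lambda\Bigr).
\]
For every $i$, the value $\min\{V_{ij},\beta_{ij}\}$ is at most the
second-highest value for item $j$. Also, $\sum_i x_{ij}\le1$. Summing over
bidders and applying~\eqref{eq:lookahead} bounds revenue by
$\alpha^m(1+\ln\lambda)\LA$. Take $\lambda:=1+m\ln m$, for which
$\alpha^m\le e^{1/\ln m}$.
\end{proof}

\section{A Virtual-Welfare Bound for Independent Items}

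We now prove Theorem~\ref{thm:virtual}. The first step refines
Lemma~\ref{lem:scalar} so that it counts only values at which the item is
allocated.

\begin{lemma}\label{lem:scalar-virtual}
Let $X\ge0$ be bounded, with nonnegative ironed virtual value $\phi$. Let
$a:\mathbb R_+\to[0,1]$ be nondecreasing, let $g$ be a slice, and let
$\lambda>1$. Then
\[
 \E\bigl[X\min\{a(X),g'(\lambda X)\}-g(X)\bigr]
 \le(1+\ln\lambda)\E[\phi\,a(X)].
\]
\end{lemma}
\begin{proof}
For $s\in(0,1)$, put
\[
 A_s:=\{z\ge0:a(z)>s,\ g'(\lambda z)>s\},
 \qquad \rho_s:=\E[\phi\,\one_{\{a(X)>s\}}].
\]
The set $A_s$ is upward closed. By~\eqref{eq:tail-virtual},
\begin{equation}\label{eq:rho}
 z\Pr[X\ge z]\le\rho_s\qquad(z\in A_s).
\end{equation}
By~\eqref{eq:prices}, the left side of the lemma equals
$\int_0^1\E[X\one_{\{X\in A_s\}}-(X-\theta_s)^+]\,ds$. We bound the integrand
by $(1+\ln\lambda)\rho_s$. This is immediate if $A_s$ is empty.

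Otherwise, put $\tau:=\inf A_s$. Then $\theta_s\le\lambda\tau$, so
\[
 X\one_{\{X\in A_s\}}-(X-\theta_s)^+
 \le\min\{X,\lambda\tau\}\one_{\{X\in A_s\}}.
\]
The mean of the right side is
\[
 \tau\Pr[X\in A_s]+\int_\tau^{\lambda\tau}\Pr[X>z]\,dz.
\]
The first term is at most $\rho_s$: apply~\eqref{eq:rho} at $z=\tau$ if
$\tau\in A_s$, and let $z\downarrow\tau$ otherwise. The second is at most
$\rho_s\ln\lambda$, again by~\eqref{eq:rho}. Finally,
$\int_0^1\rho_s\,ds=\E[\phi\,a(X)]$.
\end{proof}

Write $W_j:=\E[\phi_jx_j(V)]$. Independence lets us apply this lemma to the
allocation averaged over later items.

\begin{lemma}\label{lem:chain-virtual}
For independent bounded values, every item $j$, and every $\lambda>1$,
\[
 R_{j-1}-R_j\le\frac{R_j}{\lambda-1}+(1+\ln\lambda)W_j.
\]
\end{lemma}
\begin{proof}
Since $u$ is nondecreasing, $0\le\pi_j(v)\le\sum_{i>j}v_i$. Thus every $R_j$
is finite. Fix $v_{<j}$ and put
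\[
 a(z):=\E[x_j(v_{<j},z,V_{>j})],\qquad
 b(z):=\E[\pi_j(v_{<j},z,V_{>j})].
\]
The function $a$ is nondecreasing, and $b\ge0$.
Averaging~\eqref{eq:deviation} over $V_{>j}$ and using convexity gives
\[
 (\lambda-1)za(z)\le g_j(\lambda z)-g_j(z)+b(z)
 \le(\lambda-1)zg_j'(\lambda z)+b(z).
\]
Consequently,
\[
 za(z)\le z\min\{a(z),g_j'(\lambda z)\}+\frac{b(z)}{\lambda-1}.
\]
By independence and~\eqref{eq:difference}, the conditional mean of
$\pi_{j-1}-\pi_j$ is $\E[V_ja(V_j)-g_j(V_j)]$.
Lemma~\ref{lem:scalar-virtual} bounds it by
\[
 \frac{\E[b(V_j)]}{\lambda-1}+(1+\ln\lambda)\E[\phi_ja(V_j)].
\]
Average over $V_{<j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:virtual}]
Put $R:=\max_jR_j$ and $W:=\sum_jW_j$. We may assume $R>0$. If $W_j>0$, take
$\lambda:=1+R/W_j$ in Lemma~\ref{lem:chain-virtual} to obtain
\[
 R_{j-1}-R_j\le W_j\bigl(2+\ln(1+R/W_j)\bigr).
\]
If $W_j=0$, letting $\lambda\to\infty$ gives the same bound with right side
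zero. These right sides are nonnegative, and $R_m=0$. Telescoping from an
index that attains $R$ shows that $W>0$ and
\[
 R\le\sum_{j=1}^mW_j\bigl(2+\ln(1+R/W_j)\bigr)
 \le W\bigl(2+\ln(1+mR/W)\bigr).
\]
The last step uses concavity of $w\mapsto w\ln(1+R/w)$. The function
$C\mapsto C-2-\ln(1+mC)$ is convex and negative at zero, so it is positive
beyond its positive root $C_m$. Hence $\E[p(V)]\le R\le C_mW$.
\end{proof}

\section{Downward-Closed Constraints}

We prove Theorem~\ref{thm:constraints}. The upper bound follows by applying
Theorem~\ref{thm:virtual} to each bidder.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:constraints}]
Let $A\in\Fcal$ be the random allocation of a Bayesian truthful, interim
individually rational auction. Let $(x_i,p_i)$ be bidder $i$'s interim
mechanism. By Theorem~\ref{thm:virtual} and~\eqref{eq:copies},
\[
 \sum_i\E[p_i]\le C_m\sum_{i,j}\E[\phi_{ij}x_{ij}(V_i)]
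 =C_m\E\Bigl[\sum_{(i,j)\in A}\phi_{ij}\Bigr]\le C_m\COPIES.\qedhere
\]
\end{proof}

For the lower bound, we make all served bidders share one item. A lottery
over that item has the effect of bundling. With many bidders, the copies
auction gains almost nothing by choosing the item after seeing the bids.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:constraints}]
Take $n:=m^4$ bidders, and let $\Fcal$ consist of the sets $I\times\{j\}$
with $I\subseteq\{1,\ldots,n\}$. Thus the seller chooses one of $m$ projects
and admits any set of bidders. Each bidder receives at most one item. All
values are independent and supported on $[1,m]$, with $\Pr[V_{ij}\ge z]=1/z$
for $1\le z\le m$. Their revenue curve $\min\{mq,1\}$ is concave, so they are
regular.

\smallskip\noindent\emph{The copies.}
Each $\phi_{ij}$ equals $m$ with probability $1/m$ and zero otherwise. Hence
$Z_j:=\sum_i\phi_{ij}$ has mean $n$ and variance at most $nm$.
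By~\eqref{eq:copies},
\[
 \COPIES=\E[\max_jZ_j]
 \le n+\Bigl(\sum_j\operatorname{Var}(Z_j)\Bigr)^{1/2}
 \le n+m\sqrt n=n(1+1/m).
\]

\smallskip\noindent\emph{The lottery.}
Put $t:=2\sqrt{\ln\ln m}\ge1$. Choose the project uniformly at random, and
offer each bidder admission at price $1+\ln m-t$ before revealing the choice.
This auction is dominant-strategy truthful. Bidder $i$ accepts when
$S_i:=\sum_jV_{ij}$ is at least $m(1+\ln m-t)$.

We have $\E[V_{ij}]=1+\ln m$ and $\E[V_{ij}^2]\le2m$. The inequality
$e^{-y}\le1-y+y^2/2$ for $y\ge0$ gives
$\E[e^{-\eta(S_i-\E S_i)}]\le e^{\eta^2m^2}$ for $\eta>0$. Taking
$\eta:=t/(2m)$ in Markov's inequality bounds the rejection probability by
$e^{-t^2/4}=1/\ln m$. Revenue is therefore at least
\[
 n(1+\ln m-t)(1-1/\ln m)\ge n(\ln m-t).
\]
This proves the stated ratio.

\smallskip\noindent\emph{Deterministic auctions.}
We recall the argument of~\cite{CHK,CHMS}. In a deterministic
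dominant-strategy auction, the event that $(i,j)$ is served is monotone in
$v_{ij}$. Given $v_{-i}$, bidder $i$ pays the same price at every report that
wins item $j$. Individual rationality makes this price at most the threshold
value of $v_{ij}$. Unserved bidders pay at most zero. The same allocation
with threshold payments is thus a truthful auction for the copies, and it
earns at least as much.
\end{proof}

\section{Conclusion and Discussion}

We determine, for every number of items, the worst-case ratio between optimal
revenue and the sum of successive conditional monopoly revenues. The same
incentive constraint gives an asymptotically tight comparison with the copies
benchmark under all downward-closed constraints.

Two questions remain open. Our extremal distributions are strongly dependent,
so we do not determine the exact ratio $\REV/\SREV$ for $m$ independent
items. We also do not determine the second-order term in
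Theorem~\ref{thm:constraints}, which lies between $-O(\sqrt{\ln\ln m})$ and
$\ln\ln m+O(1)$.

\appendix

\section{Asymptotics of the Constants}\label{app:constants}

Put $d_m:=c_{m+1}-c_m=c_m/(e^{c_m}-1)>0$. The sequence $c_m$ increases. It is
unbounded, since otherwise $d_m$ would have a positive limit. Hence
$d_m\to0$. Let $f(c):=e^c/c$. By the mean value theorem, for some
$\xi_m\in[c_m,c_{m+1}]$,
\[
 f(c_{m+1})-f(c_m)
 =\frac{c_m}{e^{c_m}-1}\cdot\frac{e^{\xi_m}}{\xi_m}
 \Bigl(1-\frac1{\xi_m}\Bigr)\longrightarrow1.
\]
Thus $f(c_m)/m\to1$, or $c_m-\ln c_m=\ln m+o(1)$. It follows that
$c_m/\ln m\to1$, and then that $c_m=\ln m+\ln\ln m+o(1)$.

Similarly, $C_m\ge2$ and $C_m=2+\ln m+\ln(C_m+1/m)$. This gives
$C_m/\ln m\to1$, and hence $C_m=\ln m+\ln\ln m+2+o(1)$.

\end{document}
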